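\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathrm{E}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\PeelSort}{\textsc{Peel Sort}}

\title{Sorting with Recurrent Comparison Errors on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sorting $n$ elements when only the edges of a given graph can be compared, and each comparison is wrong, once and for all, with a fixed probability $0<p<1/2$. We give a polynomial-time algorithm that, for \emph{every graph} and every hidden order, returns with high probability a permutation with only $O(n\log^5 n\log\log n)$ inverted edges. The bound does not depend on the number of edges. It is optimal up to logarithmic factors on every graph without isolated vertices: we prove that, with unlimited time, the best possible number of inverted edges on such a graph is $\Theta(n)$. Near-linear bounds in polynomial time were known for complete graphs and for uniformly sampled pairs.
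\end{abstract}

\section{Introduction}

We study sorting with \emph{recurrent errors} when not all pairs can be compared. The elements are the $n$ vertices of a simple graph $G=(V,E)$, and they have a hidden order $\pi$. For each edge we are told which endpoint is smaller. Each answer is wrong with probability $p=1/2-\gamma<1/2$, independently of the others, and there is no second answer for the same edge. The graph and the order are arbitrary. In particular, the graph may depend on the order, as it does when players tend to meet opponents of similar strength.

A general graph need not determine the ranks even without errors. We therefore measure a permutation $\sigma$ by its number $\inv(\sigma)$ of \emph{inverted edges}, that is, the edges whose endpoints are ordered differently by $\sigma$ and by $\pi$. On the complete graph, $\inv(\sigma)$ is within a factor of two of the \emph{total dislocation}, the sum over all elements of the distance between position and rank~\cite{DG}.

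The known polynomial-time guarantees depend strongly on the graph:
\begin{itemize}
\item On the \emph{complete graph}, Braverman and Mossel~\cite{BM} obtain $O(n)$ inversions. Geissmann, Leucci, Liu and Penna obtain this in expectation in $O(n^2)$ time for $p<1/16$ with \textsc{Window Sort}~\cite{GLLP17}, and later in $O(n\log n)$ time for $p<1/4$~\cite{GLLP25}.
\item For \emph{uniformly sampled pairs}, Mao, Weed and Rigollet~\cite{MWR} determine the optimal error. They and Graf, Carpentier and Verzelen~\cite{GCV} approach it within logarithmic factors in polynomial time.
\item On \emph{arbitrary graphs}, Makarychev, Makarychev and Vijayaraghavan~\cite{MMV} find a permutation that contradicts at most $(1+\varepsilon)\mathrm{OPT}+n\,\mathrm{polylog}\,n$ answers, where $\mathrm{OPT}$ is the minimum. On dense graphs $\mathrm{OPT}$ is about $p|E|$. So for fixed $\varepsilon$ this guarantee allows a constant fraction of the edges to be inverted.
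\end{itemize}
The algorithms in the first two groups locate an element by comparing it with its near neighbours in the order, and in a general graph these comparisons may be missing. We ask whether a near-linear number of inversions can nevertheless be achieved efficiently on every graph.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
 & Graph & Time & Inverted edges\\ \hline
\cite{BM,GLLP17,GLLP25} & complete & polynomial & $O(n)$\\
\cite{MWR,GCV} & uniformly sampled & polynomial & $\tilde O(n)$\\
\cite{MMV} & arbitrary & polynomial & $\varepsilon|E|+\tilde O(n)$ for fixed $\varepsilon$\\ \hline\hline
Theorem~\ref{thm:main} & arbitrary & polynomial & $\tilde O(n)$\\
Theorems~\ref{thm:mle} and~\ref{thm:lb} & no isolated vertices & unlimited & $\Theta(n)$\\ \hline
\end{tabular}
\caption{Guarantees for constant $p$. The notation $\tilde O$ hides powers of $\log n$.}
\label{tab}
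\end{table}

\subsection{Our contribution}

The answer is yes, for every error probability below one half (see Table~\ref{tab}).

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm with the following property. For every graph $G$, every hidden order and every $p=1/2-\gamma<1/2$, given only $G$ and the answers, it returns with probability at least $1-1/n$ a permutation $\sigma$ with
\[
\inv(\sigma)=O\!\left(\frac{n\log^5 n\,\log\log n}{\gamma^2}\right).
\]
The hidden constant and the polynomial are absolute.
\end{theorem}

A standard semidefinite relaxation, which we use as a first step, leaves $\tilde O(\sqrt{n|E|})$ wrong edges. This is $\tilde O(n^{3/2})$ on dense graphs, and we know of no earlier polynomial-time bound for general graphs that is polynomially better.

Theorem~\ref{thm:main} is optimal up to its logarithmic factors. Every algorithm needs $\Omega(pn)$ inversions on \emph{every} graph without isolated vertices, and $\Omega(n/\gamma^2)$ on some graphs. With unlimited time, $O(n)$ inversions suffice on every graph for fixed $p$. As consequences of Theorem~\ref{thm:main}, we approximate the minimum feedback arc set of any randomly perturbed acyclic digraph within an \emph{additive} $\tilde O(n)$, and we bound the total dislocation under arbitrary non-uniform sampling.

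The main idea is as follows; here we ignore logarithms and treat $p$ as constant. After the first step we can reduce to a bipartite graph of degree at most $w\approx|E|/n$. Each edge is guessed to go upward from one side to the other, and each vertex has about $\sqrt w$ wrong edges at most. Counting the answers at a single vertex cannot improve on this, because the count has noise $\sqrt w$.

We look instead at the \emph{window} of a vertex, which consists of the roughly $w^2$ edges at its neighbours. A typical window may contain $w^{3/2}$ wrong edges. But transitivity forces the window of the truly highest vertex on the lower side to contain only about $w$, and this is exactly the noise level of a count over $w^2$ edges. So we can find a good window, make its guesses final, delete it, and repeat. About $n/w$ windows cover the graph, so about $n$ wrong guesses become final. Each answer is used in many of these tests, and the windows depend on earlier verdicts. We randomize the tests to keep the resulting bias small.

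Two limitations should be noted. The logarithmic factors in Theorem~\ref{thm:main} remain. Also, the theorem assumes the same error probability on all edges, as in~\cite{GLLP17}, whereas~\cite{MMV} allows an adversary to correct some errors. Our bound for unlimited time tolerates this adversary. Whether a polynomial-time algorithm can do so with $\tilde O(n)$ inversions is left open.

\subsection{Further Related Work on Sorting with Missing Comparisons}

Without errors, sorting on a graph is the \emph{generalized sorting} problem of Huang, Kannan and Khanna~\cite{HKK}, where the aim is to query few edges. Daliri and Mackey~\cite{DM} recently showed that $O(n\log n)$ queries suffice, refining work of Khanna, Putterman and Song and of Mumey. Several of our combinatorial devices have counterparts in~\cite{DM}: making guesses final in stages, splitting vertices to bound the degrees, and covering a bipartite graph by few neighbourhoods. The last is credited there to Mumey, and it resembles the method of Kleitman and Winston~\cite{KW}. These algorithms can verify a guess by querying its edge, which is impossible in our model. We do not try to save queries.

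Our problem is a special case of learning a halfspace under random classification noise. For halfspaces in general there is evidence of a polynomial gap between efficient and inefficient learners~\cite{DDKWZ}. Theorem~\ref{thm:main} shows that, for orders, any such gap is at most polylogarithmic.

Our first step combines known tools. The decomposition of an order into $\log n$ layers of rectangles is used for online ranking by Hazan, Kale and Shalev-Shwartz~\cite{HKS}. Gu\'edon and Vershynin~\cite{GV} use Grothendieck's inequality to control noise in a relaxation.

The idea behind our randomized tests comes from differential privacy. Private procedures can reuse data without overfitting~\cite{DFHPRR}, and a data point need only pay for a test that removes it~\cite{GLMRT,KMS}. We prove the version we need directly.

\paragraph{Paper organization.}
Section~\ref{sec:alg} describes the algorithm \PeelSort{} for known $p$. Sections~\ref{sec:guess} and~\ref{sec:peel} analyze one round, and Section~\ref{sec:total} bounds the number of inversions. Section~\ref{sec:ext} removes the knowledge of $p$ and gives the consequences and the bound for unlimited time. Section~\ref{sec:lb} contains the lower bounds.

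\section{Peel Sort}\label{sec:alg}

We assume that $n$ is large and that $\gamma\ge1/n$, since otherwise Theorem~\ref{thm:main} is trivial. Until Section~\ref{sec:ext}, the algorithm is given $\gamma$ as a rational number with $O(\log n)$ bits. Set
\[
L=\lceil\log_2 n\rceil,\qquad \delta=\frac1{12L},\qquad \nu=\frac1{\gamma^2\delta}=\frac{12L}{\gamma^2},\qquad c=2400 .
\]

The algorithm uses disjoint \emph{samples} $S_1,\dots,S_{6L}$. The sample $S_j$ contains each edge outside $S_1\cup\dots\cup S_{j-1}$ independently with probability $\delta$. Let $S_\infty$ be the set of edges in no sample.

For an edge $\{u,v\}$, let $s_{uv}=1$ if $u<v$ in the hidden order, and $s_{uv}=-1$ otherwise. Let $y_{uv}\in\{\pm1\}$ be the reported value, so that $\E[y_{uv}]=2\gamma s_{uv}$. Define
\[
Y^j_{uv}=\begin{cases}y_{uv}/(2\gamma\delta)&\text{if }\{u,v\}\in S_j,\\0&\text{otherwise,}\end{cases}
\qquad\qquad X^j_{uv}=\frac{1-Y^j_{uv}}2 .
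\]
If the edge $e$ carries the guess ``$u<v$'', we write $X^j_e=X^j_{uv}$. For a set $F$ of such edges, $X^j(F)=\sum_{e\in F}X^j_e$ estimates the number of wrong guesses in $F$.

The algorithm keeps a set $U$ of \emph{open} edges, initially $E$, and a set $C$ of \emph{decided} edges with their guessed directions, initially empty. It performs rounds $i=1,\dots,2L$, and stops early if $|U|<\nu Ln$. At the start of a round it sets
\[
m=|U|,\qquad w=\lceil m/n\rceil,\qquad \Delta=cL\sqrt{\nu w},\qquad \lambda=\frac{10L}{\Delta^2},\qquad h(z)=\frac1{1+e^{\lambda(z-3\Delta^2)}} .
\]
Thus $\nu L\le w\le n$ and $m\le nw\le2m$. Round $i$ has three steps.

\begin{enumerate}
\item \textbf{Guess.} Write each edge of $U$ as an ordered pair $(u,v)$ in an arbitrary way. Find vectors $\alpha_u,\beta_u$ for $u\in V$ that solve the following semidefinite program, up to an additive $1$ in the objective:
\begin{equation}\label{eq:sdp}
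\max\sum_{(u,v)\in U}Y^{3i-2}_{uv}Z_{uv}\quad\text{s.t.}\quad Z_{uv}=\langle\alpha_u,\beta_v\rangle\in[0,1],\quad \|\alpha_u\|^2,\|\beta_u\|^2\le L .
\end{equation}
Guess $u<v$ if $Z_{uv}\ge1/2$, and $v<u$ otherwise. Remove $S_{3i-2}$ from $U$.

\item \textbf{Prune.} For each vertex $v$, divide the open edges on which $v$ is guessed smaller into as few groups of size at most $w$ as possible. Attach each group to its own \emph{lower copy} of $v$. In the same way, attach the edges on which $v$ is guessed larger to \emph{upper copies} of $v$. \emph{Discard} every copy whose edge set $F$ has $X^{3i-1}(F)>\Delta/2$. Remove $S_{3i-1}$ from $U$. Let $H$ be the bipartite graph formed by the surviving copies and the open edges between them.

\item \textbf{Peel.} The \emph{window} $W(a)$ of a lower copy $a$ is the set of all edges of the current graph $H$ that are incident to a neighbour of $a$. Repeat the following.
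\begin{enumerate}
\item Delete from $H$ every lower copy with fewer than $w/16$ edges. If no lower copy remains, end the step.
\item \emph{Test} the lower copies in a fixed order until one is accepted. A test accepts $a$ with probability $h(X^{3i}(W(a)))$, using fresh coins. If all are rejected, end the step; the round is then \emph{stuck}.
\item For the accepted copy $a$, move the edges of $W(a)$ from $U$ to $C$ with their guessed directions. Delete the neighbours of $a$ from $H$.
\end{enumerate}
At the end, remove $S_{3i}$ from $U$.
\end{enumerate}

After the last round, \PeelSort{} computes an approximately minimum feedback arc set of the digraph $(V,C)$, deletes it, and returns a topological order of what remains.

The graph built in Step~2 is simple and has degree at most $w$. Each side has at most $m/w+n\le2n$ copies. A copy inherits the rank of its vertex, so an edge from a lower copy $a$ to an upper copy $b$ is \emph{wrong} exactly when $a$ has larger rank than $b$.

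\begin{lemma}\label{lem:time}
Each round has at most $32n/w$ accepted tests and at most $6n^2$ tests. \PeelSort{} runs in polynomial time, whatever the answers are.
\end{lemma}
\begin{proof}
An accepted test deletes at least $w/16$, and at least one, of the at most $2n$ upper copies. So there are at most $2n+1$ executions of (b), each with at most $2n$ tests. Program~\eqref{eq:sdp} has a bounded feasible region with a well-centred interior point, namely the Gram matrix with $1$ on the diagonal and $1/2$ elsewhere. It can therefore be solved to the required accuracy in polynomial time. The last step is polynomial by Fact~\ref{fact:fas} below. Acceptance probabilities can be computed to $n$ bits, which changes the probabilities in this paper by an exponentially small amount.
\end{proof}

\subsection{Preliminaries}

The \emph{history before $S_j$} consists of the earlier samples, the answers on them, and the coins used in earlier steps. When $S_j$ is used, the open edges lie outside all earlier samples, and they and their guesses are determined by this history.

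\begin{fact}\label{fact:est}
Condition on the history before $S_j$, and consider the open edges.
\begin{enumerate}
\item[(i)] The variables $Y^j_{uv}$ of distinct edges are independent, and $\E[Y^j_{uv}]=s_{uv}$. Hence $\E[X^j_e]$ is $1$ if the guess on $e$ is wrong, and $0$ otherwise.
\item[(ii)] Each $X^j_e$ lies in an interval of length $\rho=1/(2\gamma\delta)$, where $1\le\rho\le\nu$ and $\rho^2=3L\nu$.
\item[(iii)] Let $T$ be a fixed sum, with arbitrary signs, of the variables $Y^j$ (or $X^j$) of at most $f$ distinct edges. For all $z>0$,
\[
\Pr\big(|T-\E[T]|>\sqrt{\nu fz}+\nu z\big)\le2e^{-z}.
\]
\end{enumerate}
\end{fact}
Parts (i) and (ii) follow from the definitions. Part (iii) is Bernstein's inequality, since each term has variance at most $\nu/4$ and lies in an interval of length $1/(\gamma\delta)\le\nu/2$. We also use two published results.

\begin{fact}[Grothendieck's inequality, see \cite{AN}]\label{fact:groth}
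For every real matrix $M$ and all vectors $\alpha_u,\beta_v$ of norm at most $1$,
\[
\Big|\sum_{u,v}M_{uv}\langle\alpha_u,\beta_v\rangle\Big|\le2\max_{x,x'\in\{\pm1\}^V}\sum_{u,v}M_{uv}x_ux'_v .
\]
\end{fact}

\begin{fact}[\cite{Sey,ENSS}]\label{fact:fas}
In any digraph on $n$ vertices, a feedback arc set of size $O(\log n\log\log n)$ times the minimum can be found in polynomial time.
\end{fact}

The next two sections prove the following guarantee for one round.

\begin{theorem}\label{thm:round}
Condition on any history before a round.
\begin{enumerate}
\item[(a)] With probability at least $1-n^{-10}$, the round decides only $O(\nu L^2n)$ wrong edges.
\item[(b)] With probability at least $49/50$, at most $m/2$ edges are open after the round.
\end{enumerate}
\end{theorem}

\section{Guessing and Pruning}\label{sec:guess}

In this section we show that the first two steps keep most edges, and that they leave few wrong edges at \emph{each} copy.

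\begin{lemma}\label{lem:prune}
With probability at least $1-n^{-5}$, every copy in $H$ has at most $\Delta$ wrong edges, and at most $m/4$ edges are incident to discarded copies.
\end{lemma}

We first bound the total number of wrong guesses.

\begin{lemma}\label{lem:guess}
With probability at least $1-e^{-n}$, Step~1 makes at most $50L\sqrt{\nu mn}$ wrong guesses.
\end{lemma}
\begin{proof}
Write the ranks $0,\dots,n-1$ with $L$ bits, and index coordinates by the binary strings $b$ of length less than $L$. Let $\alpha_u$ be the indicator vector of those $b$ for which $b0$ is a prefix of the rank of $u$. Let $\beta_u$ be the indicator vector of those $b$ for which $b1$ is such a prefix. These vectors have squared norm at most $L$. Their inner product $Z^*_{uv}=\langle\alpha_u,\beta_v\rangle$ is $1$ if $u<v$, and $0$ otherwise. So $Z^*$ is feasible for~\eqref{eq:sdp}.

Put $Y=Y^{3i-2}$. Apply Fact~\ref{fact:est}(iii) with $z=3n$ to each of the $4^n$ pairs $x,x'\in\{\pm1\}^V$. Except with probability $2\cdot4^ne^{-3n}\le e^{-n}$, all of them satisfy
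\[
\sum_{(u,v)\in U}(Y_{uv}-s_{uv})x_ux'_v\le\sqrt{3\nu mn}+3\nu n\le5\sqrt{\nu mn},
\]
where we used $m\ge\nu n$. By Fact~\ref{fact:groth}, every feasible $Z$ then has $|\sum(Y_{uv}-s_{uv})Z_{uv}|\le10L\sqrt{\nu mn}$.

Let $Z$ be the computed solution. Since $Z_{uv}\in[0,1]$, we have $|Z^*_{uv}-Z_{uv}|=s_{uv}(Z^*_{uv}-Z_{uv})$. Therefore
\[
\sum|Z^*_{uv}-Z_{uv}|=\sum Y_{uv}(Z^*_{uv}-Z_{uv})+\sum(s_{uv}-Y_{uv})(Z^*_{uv}-Z_{uv})\le1+20L\sqrt{\nu mn}.
\]
Each wrong guess contributes at least $1/2$ to the left side.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prune}]
Assume the conclusion of Lemma~\ref{lem:guess}. Apply Fact~\ref{fact:est}(iii) with $z=5L$ to each of the at most $4n$ copies. Except with probability $8ne^{-5L}\le8n^{-6}$, every estimate in Step~2 differs from the true number of wrong edges at its copy by at most
\[
\sqrt{5\nu wL}+5\nu L\le8\sqrt{\nu wL}\le\Delta/4 .
\]
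Here we used $w\ge\nu L$. So a surviving copy has at most $3\Delta/4$ wrong edges, and a discarded copy has more than $\Delta/4$. Each edge has two endpoints, so at most $400L\sqrt{\nu mn}/\Delta$ copies are discarded. Each has at most $w$ edges, which gives at most
\[
\frac{400\sqrt{mnw}}{c}\le\frac{400\sqrt2\,m}{c}\le\frac m4
\]
edges in total.
\end{proof}

\section{Peeling}\label{sec:peel}

In this section we prove Theorem~\ref{thm:round}. We condition on the history before $S_{3i}$ and write $X=X^{3i}$. We first show that a good window always exists, then that the tests introduce little bias, and finally we combine the two.

\subsection{The Top Window}

The following lemma is where peeling uses transitivity.

\begin{lemma}\label{lem:top}
Suppose that every copy in $H$ has at most $\Delta$ wrong edges. At any time during Step~3, let $a^*$ be a remaining lower copy of largest rank. Then $W(a^*)$ contains at most $\Delta^2$ wrong edges.
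\end{lemma}
\begin{proof}
Let $(a,b)\in W(a^*)$ be wrong. Then $b$ is a neighbour of $a^*$. Moreover $b$ has smaller rank than $a$, and hence smaller rank than $a^*$. So the edge $(a^*,b)$ is wrong too. There are at most $\Delta$ such copies $b$, and each has at most $\Delta$ wrong edges.
\end{proof}

The window $W(a^*)$ depends on all earlier verdicts, and these depend on the same variables $X_e$. So we cannot apply Fact~\ref{fact:est}(iii) to it. A union bound over the possible states of $H$ would also be too weak for a single window. The next lemma takes its place.

\subsection{Reusing Comparisons}

The \emph{transcript} of Step~3 is its sequence of verdicts. Each tested window is determined by the earlier verdicts, and an edge of an accepted window is never tested again. These are the only properties of the windows that we use here.

\begin{lemma}\label{lem:reuse}
Let $F$ be a set of edges of the initial graph $H$ that is determined by the transcript, and suppose that $|F|\le f$ always. Then
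\[
\E\Big[\sum_{e\in F}(X_e-\E[X_e])\Big]\le6\lambda\rho^2Lf .
\]
\end{lemma}
\begin{proof}
Note that $\lambda\rho\le\lambda\rho^2=30/(c^2w)\le1$. For a vector $x$ of values of $X$, write $x(W)=\sum_{e\in W}x_e$. For a transcript $\tau$ with tested windows $W_1,W_2,\dots$, put $h_t=h(x(W_t))$. The probability of $\tau$ given $X=x$ is
\[
P_\tau(x)=\prod_{t\text{ accepted}}h_t\prod_{t\text{ rejected}}(1-h_t).
\]
For an edge $e$, let $K_e=K_e(\tau,x)$ be the sum of $h_t$ over the rejected tests with $e\in W_t$.

\emph{The sums $K_e$ are small.} Fix $x$ and $e$. Let $M_t$ be the exponential of the part of $K_e$ accumulated in the first $t$ tests, unless one of these tests contains $e$ and is accepted, in which case $M_t=0$. Since $(1-h_t)e^{h_t}\le1$, this is a nonnegative supermartingale with $M_0=1$. No test contains $e$ after an accepted test does. So $K_e>k$ implies that $M_t>e^k$ for some $t$, and the maximal inequality gives $\Pr(K_e>k)\le e^{-k}$. There are at most $n^2$ edges, hence
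\begin{equation}\label{eq:maxK}
\E[\max_eK_e]\le\int_0^\infty\min\{1,n^2e^{-k}\}\,dk=1+2\ln n\le2L .
\end{equation}

\emph{One edge has little influence.} Let $x'$ be obtained from $x$ by lowering coordinate $e$ by at most $\rho$. The function $h$ is decreasing, so no factor of an accepted test decreases. We have $(\ln h)'\ge-\lambda$ and $(\ln(1-h))'=\lambda h$. The first relation gives $h(z-r)\le3h(z)$ for $0\le r\le\rho$. By the second, the factor of a rejected test containing $e$ is then multiplied by at least $e^{-3\lambda\rho h_t}$. Therefore
\[
P_\tau(x')\ge P_\tau(x)e^{-3\lambda\rho K_e(\tau,x)}\ge P_\tau(x)\big(1-3\lambda\rho K_e(\tau,x)\big).
\]
Let $g(x)=\Pr(e\in F\mid X=x)$. Summing over the transcripts for which $e\in F$ gives
\begin{equation}\label{eq:infl}
g(x)-g(x')\le3\lambda\rho\,\E[K_e\mathbf 1_{e\in F}\mid X=x].
\end{equation}

\emph{Summing over the edges.} Let $X'$ be $X$ with coordinate $e$ replaced by an independent copy. The pair $(X,X')$ is exchangeable, so
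\begin{align*}
\E[(X_e-\E[X_e])\mathbf 1_{e\in F}]&=\tfrac12\,\E\big[(X_e-X'_e)(g(X)-g(X'))\big]\\
&=\E\big[\max\{X_e-X'_e,0\}\,(g(X)-g(X'))\big]\le3\lambda\rho^2\,\E[K_e\mathbf 1_{e\in F}],
\end{align*}
where the last step uses~\eqref{eq:infl}. The sum over all $e$ is at most $3\lambda\rho^2f\,\E[\max_eK_e]$, and~\eqref{eq:maxK} completes the proof.
\end{proof}

\subsection{One Round (Proof of Theorem~\ref{thm:round})}

A test of a window $W$ \emph{misfires} if it accepts although $X(W)>4\Delta^2$, or rejects although $X(W)\le2\Delta^2$. By the definition of $h$, each test misfires with conditional probability at most $e^{-\lambda\Delta^2}=e^{-10L}\le n^{-14}$. By Lemma~\ref{lem:time}, the probability that some test misfires is at most $n^{-11}$.

\begin{proof}[Proof of part (a)]
Let $D$ be the set of edges decided in the round. It is a disjoint union of at most $32n/w$ accepted windows. If no test misfires, then
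\[
X(D)\le\frac{32n}w\cdot4\Delta^2=128c^2L^2\nu n .
\]
The set $D$ is determined by the sequence of accepted copies. So it belongs to a family, fixed by the history, of at most $(2n+1)^{32n/w}\le e^{32nL/w}$ sets. Apply Fact~\ref{fact:est}(iii) to each set of the family, with $f=nw$ and $z=40nL/w$. Except with probability $2e^{-8nL/w}\le2e^{-8L}\le n^{-11}$, the number of wrong edges in $D$ is at most
\[
X(D)+n\sqrt{40\nu L}+40\nu Ln/w .
\]
As $w\ge\nu L$, this is $O(\nu L^2n)$.
\end{proof}

\begin{proof}[Proof of part (b)]
Assume that the conclusion of Lemma~\ref{lem:prune} holds. This is a property of the history before $S_{3i}$.

If the round is stuck, let $F=W(a^*)$ be the window of Lemma~\ref{lem:top} in the final graph, with ties in rank broken in a fixed way. Otherwise let $F=\emptyset$. The hidden order is fixed, so $F$ is determined by the transcript. Also $|F|\le w^2$. Put $\xi=\sum_{e\in F}(X_e-\E[X_e])$. Lemma~\ref{lem:reuse} gives
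\[
\E[\xi]\le6\lambda\rho^2Lw^2=\frac{180Lw}{c^2}\le\frac{\Delta^2}{200}.
\]

If the round is not stuck, then $\xi=0$. If it is stuck and no test misfires, then the test of $a^*$ was rejected and so $X(F)>2\Delta^2$. Since $F$ has at most $\Delta^2$ wrong edges, $\xi>\Delta^2$ in this case. In all cases $\xi\ge-\rho w^2\ge-n\Delta^2$. Hence
\[
\E[\xi]\ge\Delta^2\big(\Pr(\text{stuck})-n^{-11}\big)-n\Delta^2\cdot n^{-11}.
\]
The two bounds on $\E[\xi]$ give $\Pr(\text{stuck})\le1/100$.

Suppose that the round is not stuck. Then no lower copy remains at the end. So an edge that stays open was either incident to a discarded copy, or deleted together with a lower copy in Step~3(a). There are at most $m/4$ edges of the first kind, and at most $2n\cdot w/16\le m/4$ of the second. The total failure probability is at most $1/100+n^{-5}\le1/50$.
\end{proof}

\section{The Number of Inversions}\label{sec:total}

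We now combine the rounds and account for the edges that were used in samples.

\begin{theorem}\label{thm:known}
Given $\gamma$, with probability at least $1-n^{-3}$, \PeelSort{} returns a permutation $\sigma$ with $\inv(\sigma)=O(\gamma^{-2}nL^5\log L)$.
\end{theorem}
\begin{proof}
Call a round \emph{bad} if it is executed and does not halve $|U|$. By Theorem~\ref{thm:round}(b), the probability of having $L$ or more bad rounds is at most $\binom{2L}{L}50^{-L}\le(2/25)^L\le n^{-3.6}$. Otherwise the algorithm stops early or halves $|U|\le n^2$ at least $L$ times. In both cases $|U|<\nu Ln$ at the end.

By Theorem~\ref{thm:round}(a), except with probability $2Ln^{-10}$, the number $k$ of wrong edges in $C$ is $O(\nu L^3n)=O(\gamma^{-2}nL^4)$. These edges form a feedback arc set of $(V,C)$. By Fact~\ref{fact:fas}, $\sigma$ contradicts $O(kL\log L)$ of the directions in $C$. Hence it inverts at most $k+O(kL\log L)$ edges of $C$. Every edge of $S_\infty$ is decided or still open. So $\sigma$ inverts $O(\gamma^{-2}nL^5\log L)$ edges of $S_\infty$.

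The set $S_\infty$ contains each edge of $G$ independently with probability $(1-\delta)^{6L}\ge1/2$. Fix a permutation with $t\ge32nL$ inverted edges. By the Chernoff bound, fewer than $t/4$ of them lie in $S_\infty$ with probability at most $e^{-t/16}\le e^{-2nL}$. There are $n!\le e^{nL}$ permutations. So, except with probability $e^{-nL}$, every permutation has at most $32nL$ inverted edges, or at most four times as many in $G$ as in $S_\infty$. Applying this to $\sigma$ proves the theorem.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Unknown Error Probability (Proof of Theorem~\ref{thm:main})}

Let $\cost(\sigma)$ be the number of answers that $\sigma$ contradicts. Unlike $\inv(\sigma)$, this can be computed by the algorithm.

\begin{lemma}\label{lem:cost}
With probability at least $1-2e^{-nL}$, every permutation $\sigma$ satisfies
\[
\gamma\,\inv(\sigma)-nL/\gamma\le\cost(\sigma)-\cost(\pi)\le3\gamma\,\inv(\sigma)+nL/\gamma .
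\]
\end{lemma}
\begin{proof}
Let $t=\inv(\sigma)>0$ and $r=nL/\gamma$. The middle expression is a sum of $t$ independent signs, each with mean $2\gamma$. By Hoeffding's inequality, it deviates from $2\gamma t$ by more than $\gamma t+r$ with probability at most $2e^{-(\gamma t+r)^2/(2t)}\le2e^{-2\gamma r}=2e^{-2nL}$. Take a union bound over all permutations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run \PeelSort{} with the parameter $\gamma'=1/2$ and with every multiple $\gamma'$ of $n^{-5}$ in $[1/n,1/2]$. Return the output $\sigma$ of smallest cost. This takes polynomial time by Lemma~\ref{lem:time}.

One of the parameters satisfies $\gamma\le\gamma'\le\gamma+n^{-5}$. The distributions of the answers under $\gamma$ and under $\gamma'$ have total variation distance at most $n^2\cdot n^{-5}$. So with probability at least $1-2n^{-3}$, the output $\sigma'$ of that run satisfies the bound of Theorem~\ref{thm:known}. Since $\cost(\sigma)\le\cost(\sigma')$, Lemma~\ref{lem:cost} gives $\inv(\sigma)\le3\,\inv(\sigma')+2nL/\gamma^2$.
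\end{proof}

\subsection{Feedback Arc Sets and Dislocation}

The first consequence removes the term $\varepsilon\,\mathrm{OPT}$ from the guarantee of~\cite{MMV} when no adversary corrects errors.

\begin{corollary}
Take any acyclic digraph without parallel arcs, and reverse each arc independently with probability $1/2-\gamma$. With high probability, a feedback arc set of size at most $\mathrm{OPT}+O(\gamma^{-1}n\log^5n\log\log n)$ can be found in polynomial time.
\end{corollary}
\begin{proof}
Let $\pi$ be a topological order of the original digraph, and take the arcs contradicted by the permutation $\sigma$ of Theorem~\ref{thm:main}. Lemma~\ref{lem:cost} gives $\mathrm{OPT}\ge\cost(\pi)-nL/\gamma$ and $\cost(\sigma)\le\cost(\pi)+3\gamma\,\inv(\sigma)+nL/\gamma$.
\end{proof}

The second consequence allows the sampling probabilities to depend on the ranks in any way.

\begin{corollary}
Suppose that each pair $\{u,v\}$ is an edge of $G$ independently, with an unknown probability $q_{uv}\ge q$. With high probability, the permutation of Theorem~\ref{thm:main} has total dislocation $O(q^{-1}\gamma^{-2}n\log^5n\log\log n)$.
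\end{corollary}
\begin{proof}
Fix a permutation that inverts $t\ge16nL/q$ of the $\binom n2$ pairs. Fewer than $qt/2$ of these pairs are edges with probability at most $e^{-qt/8}\le e^{-2nL}$. By a union bound, with high probability every permutation $\sigma$ inverts at most $\max\{16nL,\,2\,\inv(\sigma)\}/q$ pairs. The total dislocation is at most twice the number of inverted pairs~\cite{DG}.
\end{proof}

\subsection{Unlimited Running Time}

A union bound over all permutations, as in Lemma~\ref{lem:cost}, loses a factor $\log n$. Counting orientations instead removes it.

\begin{theorem}\label{thm:mle}
Suppose that the errors are independent and have probabilities at most $1/2-\gamma$, and that an adversary may afterwards correct any of them. On every graph, with probability at least $1-2^{-n}$, every permutation $\sigma$ of minimum cost has $\inv(\sigma)=O(n\gamma^{-2}\ln(1/\gamma))$.
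\end{theorem}
\begin{proof}
An acyclic orientation of $G$ is determined by its out-degrees. Indeed, some vertex has out-degree zero, all its edges point to it, and we can delete it and continue.

Reversing $t$ edges of the true orientation raises the out-degrees along one multiset of $t$ vertices and lowers them along another. So the number of edge sets of size $t$ that are the inverted set of some permutation is at most
\[
\binom{n+t-1}{t}^2\le\big(e(1+t/n)\big)^{2n}.
\]
This is at most $e^{\gamma^2t}$ for all $t\ge t_0=c'n\gamma^{-2}\ln(1/\gamma)$, where $c'$ is a large absolute constant.

If $\cost(\sigma)\le\cost(\pi)$, then at least half of the edges inverted by $\sigma$ have wrong answers. They had wrong answers before the corrections too. For a fixed set of $t$ edges this has probability at most $e^{-2\gamma^2t}$, by Hoeffding's inequality. The failure probability is therefore at most $\sum_{t\ge t_0}e^{-\gamma^2t}\le2\gamma^{c'n-2}\le2^{-n}$.
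\end{proof}

\section{A Lower Bound on the Number of Inversions}\label{sec:lb}

Geissmann et al.~\cite{GLLP17} prove that linear total dislocation is unavoidable on the complete graph by considering swaps of consecutive elements. We extend this argument to all graphs. We also show that the factor $\gamma^{-2}$ is needed, as is known for uniform sampling~\cite{MWR}.

\begin{theorem}\label{thm:lb}
Consider any randomized algorithm, with any running time.
\begin{enumerate}
\item[(a)] For every graph without isolated vertices, there is a hidden order for which the output satisfies $\E[\inv(\sigma)]\ge pn/4$.
\item[(b)] If $1/(2\sqrt n)\le\gamma\le1/3$, there are a graph and a hidden order for which $\E[\inv(\sigma)]\ge n/(256\gamma^2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
In both parts it suffices to prove the bound for a suitably random hidden order.

(a) Take a maximal matching. We divide the vertices into blocks, which appear in a fixed order.

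If the matching has at least $n/4$ edges, the blocks are its edges and the unmatched vertices. A fair coin orders the two vertices of each matched edge.

Otherwise the unmatched vertices form an independent set of size more than $n/2$. Assign each of them to one of its neighbours, which is matched. A block consists of a matched vertex and the vertices assigned to it. A fair coin puts each assigned vertex before or after the matched vertex, and vertices on the same side appear in a fixed order.

In both cases there are at least $n/4$ independent coins. Each coin determines the direction of one edge and affects no other edge. The answer on that edge is the only information about the coin, so the output inverts the edge with probability at least $p$.

(b) Let $k=\lfloor1/(8\gamma^2)\rfloor$, so that $1/(16\gamma^2)\le k\le n/2$. Take the complete bipartite graph with $k$ centres and $n-k$ leaves. Fix the order of the centres. An independent fair coin puts each leaf below all centres or above all centres.

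Let $P$ and $Q$ be the distributions of the $k$ answers at a leaf under the two values of its coin. All other answers are independent of these answers and of this coin. By the Cauchy--Schwarz inequality, any guess of the coin is wrong with probability at least
\[
\frac12\sum_y\min\{P(y),Q(y)\}\ge\frac14\Big(\sum_y\sqrt{P(y)Q(y)}\Big)^2=\frac{(1-4\gamma^2)^k}4\ge\frac18 .
\]
The direction that the output gives to an edge at this leaf is such a guess. Hence $\E[\inv(\sigma)]\ge k(n-k)/8\ge n/(256\gamma^2)$.
\end{proof}

\end{document}
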